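\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Sharp rates of convergence for symmetric Gamma process mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study symmetric Gamma process mixtures in Gaussian regression with fixed
design. Over $\beta$-H\"older balls, every nondegenerate smooth
location-modulation mixture contracts at rate $(\log n/n)^{\beta/(2\beta+D)}$,
where $D$ is the covering dimension of the covariates. For the Gaussian mother
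function this rate is exact on regular grids. For evenly spread covariates,
another smooth mother function achieves the minimax rate, for all $\beta$ at
once, up to any prescribed factor tending to infinity. No smooth mother function
achieves the minimax rate itself. We also improve the known rate for
location-scale mixtures.
\end{abstract}

\maketitle

\section{Introduction}

Mixtures of kernels have been used as priors for regression functions by
\citet{DV} and \citet{WCT}. \citet{NB} took a symmetric Gamma process as mixing
measure and considered a $\beta$-H\"older function on a $d$-dimensional cube,
observed at fixed covariates. Their best result (Theorem~4 there) concerns the
location-modulation kernel $g(x-\mu)\cos(\xi\cdot(x-\mu)+\phi)$, for which they
obtain the rate
\begin{equation}\label{eq:old}
n^{-\beta/(2\beta+d)}(\log n)^{\beta(2d+1)/(2\beta+d)}.
\end{equation}
This exceeds the minimax rate $n^{-\beta/(2\beta+d)}$ of \citet{Stone} by a power
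of $\log n$. For location-scale kernels (their Theorem~3) the loss is a power of
$n$, as in the density estimation results of \citet{CD}.

\citet{NR} later studied Gamma mixtures of univariate Gaussians with random
design and introduced a hybrid prior. Their rates are upper bounds, valid up to
powers of $\log n$. Adaptive rates without a logarithm are known for priors built
on an orthonormal basis \citep{GZ,XJX}. Adaptation to the covering dimension of
the covariates is known, up to logarithms, for Gaussian processes with a suitable
prior on the bandwidth \citep{TWCD}. We know of no improvement of \eqref{eq:old},
and of no lower bound for that prior.

In this article we determine how much of the logarithm in \eqref{eq:old} is
necessary. The answer depends on the mother function $g$.
\begin{itemize}
\item For every nondegenerate smooth $g$ and arbitrary covariates, the exponent
$2d+1$ can be replaced by $1$, and $d$ by the covering dimension of the
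covariates (Theorem~\ref{thm:lm}). For the Gaussian $g$ the resulting rate is
exact (Theorem~\ref{thm:lower}).
\item Given any $\omega_n\to\infty$, there is a smooth $g$ for which the rate is
$\omega_nn^{-\beta/(2\beta+d)}$ for all $\beta>0$, provided the covariates are
evenly spread (Theorem~\ref{thm:window}).
\item The factor $\omega_n$ cannot be bounded, whatever the smooth $g$ and the
base measure (Theorem~\ref{thm:lower}).
\end{itemize}
The second statement may be unexpected, since each component of a mixture costs a
factor $n^{-c}$ in prior mass. The explanation is that, when $g$ has a lacunary
Fourier series, the location of one component can adjust nearly $\log n$ Fourier
coefficients at once.

Sections~\ref{sec:prior} and~\ref{sec:rates} present the priors and the results,
including an improved rate for location-scale mixtures. The remaining sections
contain the proofs.

\section{Symmetric Gamma process mixtures}\label{sec:prior}

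Let $\X$ be a Borel subset of a Euclidean space, $F$ a probability measure on
$\X$, and $\alpha,\eta>0$. The symmetric Gamma random measure is
$Q=\sum_ju_j\delta_{z_j}$, where the $(u_j,z_j)$ form a Poisson process on
$\R\times\X$ with intensity $\alpha|u|^{-1}e^{-\eta|u|}\,du\,F(dz)$. The sum
$T=\sum_j|u_j|$ has the $\mathrm{Ga}(2\alpha,\eta)$ distribution. Given uniformly
bounded functions $K_z$ on $\Omega=[-S,S]^d$, the prior on the regression
function is the law of $f=\sum_ju_jK_{z_j}$. We call $\sum_{j\le k}a_jK_{z_j}$ a
\emph{finite mixture} with $k$ \emph{components} and \emph{weight} $\sum_j|a_j|$.

\subsection{Location-scale mixtures}
Here $z=(P,\mu)$, with $P$ a symmetric positive definite matrix and
$\mu\in[-2S,2S]^d$, and $K_z(x)=g(P(x-\mu))$. The matrix $P$ is the inverse of
the dilation matrix of \citet{NB}.

\subsection{Location-modulation mixtures}
Here $z=(\xi,\mu,\phi)\in\R^d\times[-2S,2S]^d\times[0,\pi/2]$ and
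$K_z(x)=g(x-\mu)\cos(\xi\cdot(x-\mu)+\phi)$. Taking $\phi=0$ and $\phi=\pi/2$, we
see that for $a\in\mathbb C$,
\begin{equation}\label{eq:two}
\Re\big(ae^{\ii\xi\cdot x}\big)g(x-\mu)\ \text{ has two components and weight at most }2|a|.
\end{equation}

\section{Rates of convergence}\label{sec:rates}

\subsection{Notations}
We write $\langle f,f'\rangle_n=n^{-1}\sum_if(x_i)f'(x_i)$, and $\|\cdot\|_n$ for
the associated seminorm. The space $\mathcal C^\beta$ consists of the functions
with bounded derivatives up to order $\lceil\beta\rceil-1$, those of top order
being H\"older with exponent $\beta+1-\lceil\beta\rceil$. We fix $\beta,L>0$ and
let $\HH$ be the ball of radius $L$ in $\mathcal C^\beta(\Omega)$. The ball of
center $z$ and radius $t$ in $\X$ is $B(z,t)$. The positive constants $c,C$ may
change from line to line. They depend neither on $n$ nor on the choice of
$f_0\in\HH$.

\subsection{The model}
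We observe $Y_i=f_0(x_i)+\sigma_0\varepsilon_i$, $i=1,\dots,n$, with
deterministic $x_i\in\Omega$ and independent standard normal $\varepsilon_i$.
Under the prior $\Pi$, the noise level $\sigma$ is independent of $f$. We assume
throughout that, for some $a,b>0$,
\[
\Pi(\sigma_0\le\sigma\le\sigma_0(1+t))\ge bt^a,\qquad 0<t\le1.
\]
No tail condition on $\sigma$ is needed. Put
$\rho_n=\|f-f_0\|_n+|\log\sigma-\log\sigma_0|$. We say that $\epsilon_n$ is a
\emph{rate over} $\HH$ if, for some $M$,
\[
\sum_n\ \sup_{f_0\in\HH}\E\,\Pi(\rho_n>M\epsilon_n\mid Y)<\infty.
\]
This implies the almost sure convergence considered by \citet{NB}.

Let $0<D\le d$. The covariates have \emph{dimension at most} $D$ if, for all $n$
and $h\in(0,1]$, they can be split into at most $Ch^{-D}$ groups of diameter at
most $h$. This always holds with $D=d$. They are \emph{evenly spread} if every
ball of radius $r\ge(\log n/n)^{1/d}$ contains at most $Cnr^d$ of them, as is the
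case for the regular grid of $\Omega$.

\subsection{A general result}\label{sec:general}
Both kernels above satisfy, when $g$ is as in the next subsection,
\begin{equation}\label{eq:K}
\|K_z\|_\infty\le C,\qquad\|K_z-K_{z'}\|_\infty\le C(1+|z|)|z-z'|,
\end{equation}
with suprema taken over $\Omega$. Our only tail condition is that
\begin{equation}\label{eq:moment}
\int(1+|z|)^\delta F(dz)<\infty\quad\text{for some }\delta>0.
\end{equation}
Under these two conditions, prior mass alone gives a rate.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:K} and \eqref{eq:moment}. Let $\epsilon_n\to0$ with
$n\epsilon_n^2\ge n^\gamma$ for some $\gamma>0$. For every $B>0$ there are $M$
and $n_0$ such that, for $n\ge n_0$ and any $f_0$,
\begin{equation}\label{eq:mass}
\Pi(\|f-f_0\|_n\le B\epsilon_n)\ge e^{-Bn\epsilon_n^2}
\end{equation}
implies $\E\,\Pi(\rho_n>M\epsilon_n\mid Y)\le Ce^{-2n\epsilon_n^2}$.
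\end{theorem}

\subsection{Supplementary assumptions}\label{sec:assume}

\subsubsection{Location-scale mixtures}
We assume that $g$ is a Schwartz function with $\int g\ne0$, that
\eqref{eq:moment} holds, and that for some $a,b>0$ and $\kappa\ge0$,
\[
F\big(B((sI,\mu),t)\big)\ge b(t/s)^a\exp(-as^{\kappa/2}),\qquad
s\ge1,\ 0<t\le1,\ \mu\in[-2S,2S]^d.
\]
The condition $\int g\neq0$ is implicit in the proof of \citet{NB}. We drop their
conditions on the derivatives of $g$, on large dilations and on condition
numbers. Their exponential tail for $P$ is weakened to \eqref{eq:moment}, which
allows $\kappa=0$.

\subsubsection{Location-modulation mixtures}
We assume that $g$ is infinitely differentiable and \emph{nondegenerate}: for
each $x\in\Omega$ there is $\mu\in[-2S,2S]^d$ with $g(x-\mu)\ne0$. This is
necessary, since otherwise all mixtures vanish at $x$. We also assume
\eqref{eq:moment} and, for some $a,b>0$,
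\begin{equation}\label{eq:F}
F(B(z,t))\ge b\big(t/(1+|z|)\big)^a,\qquad z\in\X,\ 0<t\le1.
\end{equation}
Compared with \citet{NB}, we require no positivity of $g$, no bound on the growth
of its derivatives, and only an arbitrarily small moment of $\xi$.

\subsection{Results}

\begin{theorem}\label{thm:ls}
Suppose that the covariates have dimension at most $D$. Under the assumptions of
Section~\ref{sec:assume}, the location-scale prior has over $\HH$ the rate
$n^{-\beta/(2\beta+D+\kappa/2)}$ if $\kappa>0$, and the rate
$(\log n/n)^{\beta/(2\beta+D)}$ if $\kappa=0$.
\end{theorem}

For $D=d$ and $\kappa>0$, this is the rate of \citet[Theorem~3]{NB} without its
logarithmic factor. We do not prove a lower bound for this prior.

\begin{theorem}\label{thm:lm}
Suppose that the covariates have dimension at most $D$. Under the assumptions of
Section~\ref{sec:assume}, the location-modulation prior has over $\HH$ the rate
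$(\log n/n)^{\beta/(2\beta+D)}$.
\end{theorem}

Neither prior depends on $n$, $\beta$ or $D$, so these rates are adaptive. A good
choice of $g$ removes almost all of the remaining logarithm.

\begin{theorem}\label{thm:window}
Let $\omega_n\to\infty$. There is a nonnegative, nondegenerate, compactly
supported $C^\infty$ function $g$, depending only on $(\omega_n)$, $S$ and $d$,
with the following property. For all $\alpha,\eta,\beta,L>0$, all $F$ satisfying
\eqref{eq:moment} and \eqref{eq:F}, and all evenly spread covariates, the
location-modulation prior has over $\HH$ the rate
\[
\omega_n\,n^{-\beta/(2\beta+d)}.
\]
\end{theorem}

For the lower bounds, let $D\in\{1,\dots,d\}$ and $n=q^D$, and take as covariates
the grid
\begin{equation}\label{eq:grid}
x(t)=\big(S(2t_1-1),\dots,S(2t_D-1),0,\dots,0\big),\qquad
t\in\{0,1/q,\dots,(q-1)/q\}^D.
\end{equation}
It has dimension at most $D$, and it is evenly spread when $D=d$.

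\begin{theorem}\label{thm:lower}
Consider the location-modulation prior with any $C^\infty$ function $g$ and any
probability measure $F$, and the covariates \eqref{eq:grid}. There are $c>0$,
numbers $1\le\ell_n=o(\log n)$ and functions $f_{0,n}\in\HH$ such that, when
$f_{0,n}$ is the true function,
\[
\E\,\Pi\Big(\|f-f_{0,n}\|_n\le c\Big(\frac{\log n}{n\,\ell_n}\Big)^{\beta/(2\beta+D)}
\Bigm|Y\Big)\longrightarrow0\qquad(q\to\infty).
\]
One can take $\ell_n=\log\log n$ if $g$ belongs to a Gevrey class, and $\ell_n=1$
if $g(x)=e^{-|x|^2/2}$. In the latter case, if $\beta$ is not an integer and $F$
satisfies \eqref{eq:F}, then $f_{0,n}$ can be chosen independent of $n$.
\end{theorem}

Thus Theorem~\ref{thm:lm} is exact for the Gaussian mother function, and its
power of $\log n$ cannot be lowered for any analytic one. Since
$\ell_n=o(\log n)$, Theorem~\ref{thm:window} is false for bounded $\omega_n$. We
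do not know whether Theorem~\ref{thm:window} extends to arbitrary covariates.

\section{Proofs of Section~\ref{sec:general}}

We follow the scheme of \citet{GV}, with a direct bound on the likelihood ratio
in place of tests. In this section $\epsilon=\epsilon_n$ is as in
Theorem~\ref{thm:general}, $t=n\epsilon^2$, and $n$ is large. Call a jump
\emph{large} if $|u_j|>n^{-3}$. The number $N$ of large jumps is Poisson with
mean $\lambda_n\le C\log n$. Let $T_0$ be the sum of the other $|u_j|$.
Campbell's formula gives $\E e^{n^3T_0}\le e^{4\alpha}$, and
$\Pi(N>k)\le(e\lambda_n/k)^k$. Hence, for any fixed $\gamma'>0$,
\begin{equation}\label{eq:jumps}
\Pi(T_0>1/n)+\Pi(T>n)\le Ce^{-cn},\qquad
\Pi(N>k)\le e^{-\frac{\gamma'}2k\log n}\quad(k\ge n^{\gamma'}).
\end{equation}

\subsection{The likelihood ratio}
Put $\Delta=(f-f_0)/\sigma_0$, $v=\sigma_0^2/\sigma^2$ and $\psi(v)=v-1-\log v$.
The likelihood ratio $\Lambda$ of $(f,\sigma)$ against $(f_0,\sigma_0)$ satisfies
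\begin{equation}\label{eq:LR}
\tfrac2n\log\Lambda=-\psi(v)-(v-1)(\|\varepsilon\|_n^2-1)
+v\big(2\langle\varepsilon,\Delta\rangle_n-\|\Delta\|_n^2\big).
\end{equation}
By the chi-square inequality of \citet{LM}, with probability at least
$1-2e^{-2t}$,
\begin{equation}\label{eq:chi}
\big|\|\varepsilon\|_n^2-1\big|\le4\epsilon.
\end{equation}

\begin{lemma}\label{lem:evidence}
Assume \eqref{eq:mass}. There is $B'$, depending only on $B$, $\sigma_0$ and the
prior on $\sigma$, such that $\int\Lambda\,d\Pi\ge e^{-B't}$ with probability at
least $1-3e^{-2t}$. Consequently
$\E\,\Pi(\mathcal A\mid Y)\le3e^{-2t}+e^{B't}\Pi(\mathcal A)$ for every
measurable $\mathcal A$.
\end{lemma}

\begin{proof}
The set $\mathcal B=\{\|f-f_0\|_n\le B\epsilon,\
\sigma_0\le\sigma\le\sigma_0(1+\epsilon)\}$ has prior mass at least
$e^{-(B+1)t}$. On it, $|v-1|\le2\epsilon$ and $\psi(v)\le C\epsilon^2$. Let
$\bar\Delta$ be the prior mean of $v\Delta$ given $\mathcal B$. Under
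\eqref{eq:chi}, Jensen's inequality gives
$\int\Lambda\,d\Pi\ge\exp(-Ct+n\langle\varepsilon,\bar\Delta\rangle_n)$. The last
term is a centered normal variable with variance at most $B^2t/\sigma_0^2$, so it
exceeds $-2Bt/\sigma_0$ with probability at least $1-e^{-2t}$. The second claim
follows from $\E\Lambda=1$ and Fubini's theorem.
\end{proof}

\subsection{Sieve construction}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $Z$ be the sum of $\log(1+|z_j|)$ over the large jumps. By \eqref{eq:moment}
and Campbell's formula, $\E e^{\delta Z}\le e^{C\lambda_n}\le n^C$. Together with
\eqref{eq:jumps}, this shows that for a large constant $H$ the set
\[
\Theta_n=\{N\le Ht/\log n,\ Z\le Ht,\ T_0\le1/n,\ T\le n\}
\]
has $\Pi(\Theta_n^c)\le e^{-(B'+2)t}$. By Lemma~\ref{lem:evidence}, we may ignore
$\Theta_n^c$.

Let $r$ be the dimension of the space containing $\X$. For $l\ge1$, the shell
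$\{z\in\X:2^{l-1}\le1+|z|<2^l\}$ has a $2^{-l}n^{-3}$-net with at most
$(C4^ln^3)^r$ points. Given an element of $\Theta_n$, delete its small jumps,
round the large ones to multiples of $n^{-3}$, and move each $z_j$ to the net of
its shell $l_j$. By \eqref{eq:K} this changes $f$ by at most $C/n$. Since
$\sum_jl_j\le N+Z/\log2\le Ct$, there are at most $e^{Ct}$ possible sequences
$(l_j)$. Each of them yields at most $e^{Ct}$ functions, because $N\log n\le Ht$.

By a union bound, with probability at least $1-e^{-2t}$ all these functions $f'$
satisfy $\langle\varepsilon,f'-f_0\rangle_n\le C\epsilon\|f'-f_0\|_n$. If
\eqref{eq:chi} also holds, then on $\Theta_n$
\[
2\langle\varepsilon,\Delta\rangle_n-\|\Delta\|_n^2\le C\epsilon^2-\tfrac12\|\Delta\|_n^2.
\]
From $\psi(v)\ge(\sqrt v-1)^2$ we get $|v-1|\le\psi+2\sqrt\psi$ and
$v\le2+2\psi$. Therefore \eqref{eq:LR} gives
\[
\tfrac2n\log\Lambda\le-\tfrac12\psi(v)-\tfrac12v\|\Delta\|_n^2+C\epsilon^2.
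\]
Suppose that $\rho_n>M\epsilon$, with $M\epsilon\le1$. If $|\log v|>M\epsilon$,
then $\psi(v)\ge M^2\epsilon^2/3$. Otherwise $v\ge1/e$ and
$\|\Delta\|_n>M\epsilon/(2\sigma_0)$. For $M$ large, both cases give
$\Lambda\le e^{-(B'+2)t}$, and Lemma~\ref{lem:evidence} concludes the proof.
\end{proof}

\subsection{Kullback--Leibler property}
The next lemma reduces \eqref{eq:mass} to a problem of approximation.

\begin{lemma}\label{lem:mass}
Assume \eqref{eq:K}. If $f^*=\sum_{j\le k}a_jK_{z_j}$ has $1\le k\le n$
components and weight at most $n$, then
\[
\Pi(\|f-f^*\|_\infty\le C/n)\ge\exp\Big(-\eta\sum_j|a_j|-Ck\log n\Big)
\prod_jF\Big(B\Big(z_j,\frac{n^{-2}}{1+|z_j|}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Let $B_j$ be the ball in the $j$th factor. Let $I_j$ be the set of $u$ with the
sign of $a_j$ and $|a_j|+n^{-3}<|u|\le|a_j|+2n^{-3}$. The set $I_j\times B_j$ has
intensity $\nu_j\ge cn^{-4}e^{-\eta|a_j|}F(B_j)$. Given $N=k$, the large jumps
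are independent and identically distributed. So, with probability at least
$e^{-\lambda_n}\prod_j\nu_j/k!$, there are exactly $k$ of them and they can be
ordered so that the $j$th lies in $I_j\times B_j$. Independently, $T_0\le1/n$
with probability at least $1/2$. On these two events \eqref{eq:K} gives
$\|f-f^*\|_\infty\le C/n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ls}}\label{sec:ls}

\subsection{Preliminaries}
Functions in $\mathcal C^\beta(\Omega)$ are extended to $\R^d$, with a comparable
norm, by the theorem of \citet{Whitney}. Write $\zeta_t=t^{-d}\zeta(\cdot/t)$.
Let $\varphi$ be a Schwartz function whose Fourier transform is real, even, equal
to $1$ near the origin, and supported in the unit ball. If $\zeta$ is a Schwartz
function whose Fourier transform vanishes near the origin, Taylor's formula gives
\begin{equation}\label{eq:LP}
\|\varphi_t*u-u\|_\infty+\|\zeta_t*u\|_\infty\le Ct^\beta\|u\|_{\mathcal C^\beta}.
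\end{equation}
For small $h>0$, split the covariates into at most $Ch^{-D}$ groups of diameter
at most $h$. Fix an integer $p\ge2\beta$. Let $E_h\subset\R^n$ be the space of
vectors that agree on each group with a polynomial of degree at most $p$. Then
$\dim E_h\le Ch^{-D}$. Distances to $E_h$ are measured in $\|\cdot\|_n$.

\subsection{Approximation of functions}
\begin{proposition}\label{pro:ls}
For $f_0\in\HH$ and small $h$, there is a location-scale mixture $f^*$ with
$\|f^*-f_0\|_n\le Ch^\beta$ whose weight and number of components are at most
$Ch^{-D}$, and whose matrices are of the form $sI$ with $1\le s\le1/h$.
\end{proposition}

\begin{proof}
Choose $\widehat\varphi$ supported in a ball where $\widehat g\ne0$, and define
$\zeta,\zeta'$ by
$\widehat\zeta\,\widehat g=\widehat\varphi-\widehat\varphi(2\,\cdot)$ and
$\widehat{\zeta'}\,\widehat g=\widehat\varphi$. Let $\theta\in(0,1/4)$ be a small
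constant, and put $t_j=2^jh$ for $0\le j\le J$, where
$h^{2\theta}\le t_J<2h^{2\theta}$. Then
\[
\varphi_h*f_0=\sum_{j\le J}\int g\big((\cdot-\mu)/t_j\big)\,t_j^{-d}\psi_j(\mu)\,d\mu,
\]
with $\psi_j=\zeta_{t_j}*f_0$ for $j<J$ and $\psi_J=\zeta'_{t_J}*f_0$. By
\eqref{eq:LP}, $\|\psi_j\|_\infty\le Cc_j$, where $c_j=t_j^\beta$ for $j<J$ and
$c_J=1$.

Restrict the $j$th integral to the $\mu$ within distance $t_jh^{-\theta}$ of a
covariate. These $\mu$ lie in $[-2S,2S]^d$. By the decay of $g$, the values at
the covariates change by at most $Ch^\beta$. The region of integration now has
volume at most $Ct_j^{d-D}h^{-\theta d}$. So the mixing measure has total
variation at most $Ch^{-\theta d}\sum_jc_jt_j^{-D}$, which is at most $Ch^{-D}$
if $\theta$ is small.

Let the $l$th group have $n_l$ points, one of which is $y_l$. Taylor expansion on
each group gives
\[
\dist\big(g((\cdot-\mu)/t_j),E_h\big)\le C(h/t_j)^{p+1}\sum_l(n_l/n)^{1/2}
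\big(1+|y_l-\mu|/t_j\big)^{-d-1}.
\]
Since $\sum_l(n_l/n)^{1/2}\le Ch^{-D/2}$, the integral of this distance against
the total variation measure is at most
$Ch^{-D/2}\sum_jc_j(h/t_j)^{p+1}\le Ch^{\beta-D/2}$. Apply
Proposition~\ref{pro:prune} of the appendix with $k\asymp h^{-D}$, and then
\eqref{eq:LP}.
\end{proof}

\subsection{Kullback--Leibler property}
Let $\epsilon_n$ be the rate in Theorem~\ref{thm:ls}, and
$h=\epsilon_n^{1/\beta}$. By Proposition~\ref{pro:ls} and Lemma~\ref{lem:mass},
\[
\Pi(\|f-f_0\|_n\le C\epsilon_n)\ge\exp\big(-Ch^{-D}(\log n+h^{-\kappa/2})\big)
\ge e^{-Cn\epsilon_n^2}.
\]
Theorem~\ref{thm:general} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:lm}}\label{sec:lm}

\subsection{Approximation of functions}
\begin{proposition}\label{pro:lm}
For $f_0\in\HH$ and small $h$, there is a location-modulation mixture $f^*$ with
$\|f^*-f_0\|_n\le Ch^\beta$ that has at most $Ch^{-D}$ components, weight at most
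$Ch^{-D/2}$, and frequencies $|\xi|\le h^{-2}$.
\end{proposition}

\begin{proof}
By compactness there are finitely many $\mu_l$ with $\sum_lg(x-\mu_l)^2>0$ on
$\Omega$. Then $f_0$ is the sum over $l$ of $g(\cdot-\mu_l)$ times the function
$f_0\,g(\cdot-\mu_l)/\sum_{l'}g(\cdot-\mu_{l'})^2$, whose $\mathcal C^\beta$ norm
is bounded. By \eqref{eq:two}, it suffices to approximate a function $u$ with
$\|u\|_{\mathcal C^\beta}\le C$ by a sum of cosines.

Let $t_j=2^jh$ for $0\le j\le J$, where $1/2\le t_J<1$. Write
$\varphi_h*u=\sum_ju_j$, with $u_j=(\varphi_{t_j}-\varphi_{2t_j})*u$ for $j<J$
and $u_J=\varphi_{t_J}*u$. By \eqref{eq:LP},
$\|\partial^\nu u_j\|_\infty\le C_\nu t_j^{\beta-|\nu|}$ for every multi-index
$\nu$. Let $\chi_j$ be a smooth function that equals $1$ at the covariates,
vanishes at distance more than $t_j$ from them, and satisfies
$\|\partial^\nu\chi_j\|_\infty\le C_\nu t_j^{-|\nu|}$. Its support has volume at
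most $Ct_j^{d-D}$. So $v_j=\chi_ju_j$ satisfies
$\|\partial^\nu v_j\|_2\le C_\nu t_j^{\beta-|\nu|+(d-D)/2}$. The Cauchy--Schwarz
inequality and Plancherel's theorem give, for every $r$,
\[
\int|\widehat v_j(\xi)|(1+t_j|\xi|)^r\,d\xi\le C_rt_j^{\beta-D/2}.
\]
The function $v=\sum_jv_j$ is within $Ch^\beta$ of $u$ at the covariates, and
\[
\int|\widehat v|\le Ch^{-D/2},\qquad
\int|\widehat v|\,(h|\xi|)^{p+1}\le Ch^{\beta-D/2},\qquad
\int_{|\xi|>h^{-2}}|\widehat v|\le Ch^\beta.
\]
By Fourier inversion, $v$ is the mixture of the functions
$\cos(\xi\cdot x+\arg\widehat v(\xi))$ with density $(2\pi)^{-d}|\widehat v|$.
Each of them is within $C(h|\xi|)^{p+1}$ of $E_h$. Discard the frequencies
$|\xi|>h^{-2}$ and apply Proposition~\ref{pro:prune} with $k\asymp h^{-D}$.
\end{proof}

\subsection{Kullback--Leibler condition}
Take $h=(\log n/n)^{1/(2\beta+D)}$ and $\epsilon_n=h^\beta$. By
Proposition~\ref{pro:lm}, Lemma~\ref{lem:mass} and \eqref{eq:F},
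\begin{equation}\label{eq:lmmass}
\Pi(\|f-f_0\|_n\le C\epsilon_n)\ge\exp(-Ch^{-D}\log n)=e^{-Cn\epsilon_n^2}.
\end{equation}
Theorem~\ref{thm:general} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:window}}

After a dilation we may assume that $S=2$, so that $\Omega\subset(-\pi,\pi)^d$.
In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to the
uniform probability on the torus $(\R/2\pi\Z)^d$. We write $\|\cdot\|_{\mathbb A}$
for the sum of the moduli of the Fourier coefficients.

\subsection{The mother function}
Choose integers $w_j\to\infty$ with $w_1=1$ and $w_j\le w_{j+1}\le w_j+1$,
growing so slowly that $w_{\lceil\log\log n\rceil}^3\le\omega_n$ for large $n$.
For $j\ge0$ let $W_j=2^{4^{j+2}}$, so that $W_j=W_{j-1}^4$ and
$W_{j-1}=16^{4^j}$. For $j\ge1$, choose a prime $p\in[W_{j-1},2W_{j-1}]$ and
define
\[
\psi_j(y)=2^{-j}\sum_{l=1}^{4^j}\sum_{t=0}^{p-1}r_t\,e^{\ii(\lambda_l+t)y},\qquad
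\lambda_l=16^lp^2,\qquad
r_t=\sqrt{\tfrac2p}\,\sin\Big(\frac{\pi t}p\Big)e^{2\pi\ii t^3/p}.
\]
The sequence $(r_t)$ is a tapered version of the cubic sequence of
\citet{Alltop}, and $\sum_t|r_t|^2=1$. The frequencies of $\psi_j$ are distinct
and lie in $[0,W_j)$. Hence $\|\psi_j\|_2=1$ and
$\|\psi_j\|_{\mathbb A}\le W_j^{1/2}$. Put $P_j=W_j^3+\frac12$ and
\[
G(y)=1+\sum_{j\ge1}W_j^{-w_j}\,\Re\big(e^{\ii P_jy}\psi_j(y)\big).
\]
Then $G\ge1/2$, and $G$ is $C^\infty$ because $w_j\to\infty$. We take
$g(x)=G(x_1)\chi(x)$, where $\chi\ge0$ is a smooth compactly supported function
equal to $1$ on $[-6,6]^d$.

A few translates of $G$ suffice to isolate each term of the series. First,
\begin{equation}\label{eq:const}
G(y-\pi)+G(y+\pi)=2.
\end{equation}
Next, let $\mathsf TG(y)=G(y+\pi/(2P_j))$ and $\Phi(z)=(z-1)^{w_j}(z+\ii)$, and
set
\[
\widetilde\psi_j(y)=\frac{2W_j^{w_j}}{\Phi(\ii)}\,e^{-\ii P_jy}\,\big(\Phi(\mathsf T)G\big)(y).
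\]
This is $e^{-\ii P_jy}$ times a combination of $w_j+2$ translates of $G$. The
moduli of the coefficients sum to at most $2(2W_j)^{w_j}$.

\begin{lemma}\label{lem:filter}
The function $\widetilde\psi_j$ is $2\pi$-periodic, and
$\|\widetilde\psi_j-\psi_j\|_{\mathbb A}\le C/W_j$. This and \eqref{eq:const}
remain true if $G$ is replaced by a partial sum containing its $j$th term.
\end{lemma}

\begin{proof}
The operator $\Phi(\mathsf T)$ multiplies $e^{\ii\nu y}$ by $\Phi(z)$, where
$z=e^{\ii\pi\nu/(2P_j)}$. It kills the constant. All other frequencies of $G$ lie
in $\Z+\frac12$, which gives the periodicity.

At the positive frequencies of the $j$th term, $z=\ii+O(W_j^{-2})$, and so
$\Phi(z)/\Phi(\ii)=1+O(w_jW_j^{-2})$. At its negative frequencies,
$z=-\ii+O(W_j^{-2})$, and so $\Phi(z)/\Phi(\ii)=O(W_j^{-2})$. This term therefore
gives $\psi_j$ with an error $O(w_jW_j^{-3/2})$.

The earlier terms have $|\nu|\le2W_j^{3/4}$, hence $|z-1|\le4W_j^{-9/4}$. They
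contribute at most $C(4W_j^{-5/4})^{w_j}$. The later terms contribute at most
$C(2W_j)^{w_j}\sum_{j'>j}W_{j'}^{1/2-w_{j'}}\le C2^{w_j}W_j^{2-3w_j}$. All three
errors are $O(1/W_j)$.
\end{proof}

\subsection{Correlation with an atom}
An \emph{atom of level} $0$ is a function $e^{\ii k\cdot x}$ with $k\in\Z^d$. An
\emph{atom of level} $j\ge1$ is a function
$e^{\ii k\cdot x}\widetilde\psi_j(x_1-\theta)$ with $k\in\Z^d$ and
$\theta\in[-\pi,\pi]$. The key estimate is the following. For exponentials alone,
it would hold only without the factor $4^J$.

\begin{proposition}\label{pro:corr}
Let $J\ge1$, and let $u$ be a trigonometric polynomial with frequencies in
$[-R,R]^d$, where $R\ge W_J$. There is an atom $a$ of level at most $J$, with
$1/2\le\|a\|_2\le2$, such that
\[
|\langle u,a\rangle|^2\ge c\,4^JR^{-d}\|u\|_2^2,
\]
where $c$ depends only on $d$. The same holds when $G$ is replaced by a partial
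sum containing its first $J$ terms.
\end{proposition}

\begin{proof}
Some $W_J$ consecutive frequencies on a line parallel to the first axis have mean
squared coefficient at least $cR^{-d}\|u\|_2^2$. Let $(u_k)_{k\in\Z}$ be the
coefficients of $u$ on this line. We use only atoms supported, in frequency, on
the line. Let $q_0=\max_k|u_k|^2$, and for $j\ge1$ let $q_j$ be the largest mean
of $|u_k|^2$ over $W_j$ consecutive integers. Choose $j\in\{0,\dots,J\}$
maximizing $4^jq_j$. It suffices to find $a$ with
$|\langle u,a\rangle|^2\ge c4^jq_j$.

Let $j_0$ be a large absolute constant. If $j\le j_0$, an atom of level $0$ will
do, since $q_0\ge q_j$. Assume that $j>j_0$. By the choice of $j$,
\begin{equation}\label{eq:q}
q_{j-1}\le4q_j,\qquad q_0\le4^jq_j.
\end{equation}
Put $X(k,\theta)=\sum_tu_{k+t}\bar r_te^{\ii t\theta}$. The inner product of $u$
with the function $e^{\ii ky}\psi_j(y-\theta)$ on the line is
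\begin{equation}\label{eq:ip}
2^{-j}\sum_le^{\ii\lambda_l\theta}X(k+\lambda_l,\theta).
\end{equation}

\emph{Step 1: many terms of \eqref{eq:ip} can be made large.} Let $I$ be an
interval attaining $q_j$. Let $I'$ be the set of $k$ such that $k+[0,W_j)$ meets
$I$, so that $|I'|<2W_j$. Integrals in $\theta$ are taken against the uniform
probability. For every $l$,
\[
\sum_{k\in I'}\int|X(k+\lambda_l,\theta)|^2\ge W_jq_j,\qquad
\sum_{k\in I'}\int|X(k+\lambda_l,\theta)|^4\le CW_jq_j^2.
\]
The first bound is Parseval's identity. The second follows from
Proposition~\ref{pro:alltop} of the appendix and \eqref{eq:q}, because the sum
involves only the $u_k$ in an interval of length $3W_j$. By H\"older's inequality,
$\sum_{k\in I'}\int|X(k+\lambda_l,\theta)|\ge cW_j\sqrt{q_j}$. Summing over $l$,
we find $k$ and $\theta$ with
\[
\sum_l|X(k+\lambda_l,\theta)|\ge c4^j\sqrt{q_j}.
\]

\emph{Step 2: their phases can be aligned.} We use the classical argument for
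lacunary series. Choose successively $\tau_l\in[0,2\pi/\lambda_l)$ so that
\[
e^{\ii\lambda_l(\theta+\tau_1+\dots+\tau_l)}X(k+\lambda_l,\theta)\ge0,
\]
and let $\tau=\sum_l\tau_l\le p^{-2}$. Since
$\lambda_l\sum_{l'>l}\tau_{l'}\le2\pi/15$, the number
$e^{\ii\lambda_l(\theta+\tau)}X(k+\lambda_l,\theta)$ has real part at least
$\frac9{10}$ of its modulus. Moreover, by the Cauchy--Schwarz inequality and
\eqref{eq:q},
\[
|X(k+\lambda_l,\theta+\tau)-X(k+\lambda_l,\theta)|\le p\tau\,(2pq_{j-1})^{1/2}
\le Cp^{-1/2}\sqrt{q_j}.
\]
If $j_0$ is large, \eqref{eq:ip} evaluated at $\theta+\tau$ therefore has modulus
at least $c2^j\sqrt{q_j}$. By Lemma~\ref{lem:filter} and \eqref{eq:q}, replacing
$\psi_j$ by $\widetilde\psi_j$ changes it by at most
$C\sqrt{q_0}/W_j\le C2^j\sqrt{q_j}/W_j$. This is negligible for large $j_0$, and
the atom has norm between $1/2$ and $2$.
\end{proof}

\subsection{Approximation of functions}
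Let $J$ be the largest integer with $w_J^24^J\le\log n$, and write $w=w_J$. For
large $n$ we have $w^3\le\omega_n$, $4^J\ge c\log n/w^2$, and
$(2W_J)^w=n^{o(1)}$. Put $m=\lceil(n/w^3)^{1/(2\beta+d)}\rceil$.

\begin{proposition}\label{pro:window}
For $f_0\in\HH$ and large $n$, there is a location-modulation mixture $f^*$ with
$\|f^*-f_0\|_n\le Cm^{-\beta}$ that has at most $Cw^3m^d/\log n$ components,
weight at most $Cm^d$, and frequencies $|\xi|\le Cm$.
\end{proposition}

\begin{proof}
We first work with the partial sum $G_n$ of $G$ over the $j$ with
$W_j^3\le\sqrt m$. It contains the first $J$ terms, and
$\|G-G_n\|_\infty=O(n^{-r})$ for every $r$. The spectrum of each atom then has
diameter at most $C\sqrt m$.

Extend $f_0$ to a $2\pi$-periodic function with bounded $\mathcal C^\beta$ norm,
and let $v=\varphi_{1/m}*f_0$, with $\varphi$ as in Section~\ref{sec:ls}. Then
$v$ has degree at most $m$, and $\|v-f_0\|_\infty\le Cm^{-\beta}$. If $S_R$
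denotes the projection on the frequencies in $[-R,R]^d$, then
$\|v-S_Rv\|_2\le CR^{-\beta}$.

Let $R_0=\lceil m/\log n\rceil$. For $R=R_0,2R_0,4R_0,\dots$, stopping as soon as
$R\ge m$, we construct a combination of atoms $v_R$ with frequencies in
$[-R,R]^d$ and $\|S_Rv-v_R\|_2\le R^{-\beta}$. We start with $v_{R_0}=S_{R_0}v$.
It uses at most $Cm^d/\log n$ atoms of level $0$, and
$\|v_{R_0}\|_{\mathbb A}\le Cm^{d/2}$.

Given $v_{R/2}$, the function $u=S_Rv-v_{R/2}$ has norm at most $CR^{-\beta}$. We
apply the matching pursuit of \citet{MZ}. Take $a$ from
Proposition~\ref{pro:corr} and replace $u$ by
$u-\langle u,a\rangle\|a\|_2^{-2}S_Ra$. This multiplies $\|u\|_2^2$ by at most
$1-c4^JR^{-d}$. After $CR^d4^{-J}$ steps the norm is below $R^{-\beta}$. The
moduli of the coefficients used sum to at most $CR^{d-\beta}$.

The spectrum of each selected atom meets $[-R,R]^d$. So the differences $a-S_Ra$
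all have their frequencies in one set of at most $C\sqrt m\,R^{d-1}$ points. We
cancel their sum exactly by that many atoms of level $0$. Since
$\|a\|_{\mathbb A}\le CW_J^{1/2}$, the moduli of the new coefficients sum to at
most $R^{d-\beta}n^{o(1)}$. This defines $v_R$.

Let $v^*$ be the last $v_R$. It has degree at most $Cm$, and
$\|v-v^*\|_2\le Cm^{-\beta}$. The number of atoms used is at most
\[
C\big(m^d/\log n+m^d4^{-J}+m^{d-1/2}\log n\big)\le Cw^2m^d/\log n.
\]
By \eqref{eq:const} and the definition of $\widetilde\psi_j$, each atom is a
combination of at most $w+2$ functions $e^{\ii\xi\cdot x}G_n(x_1-\mu_1)$ with
$|\xi|\le Cm$ and $|\mu_1|\le4$. The moduli of its coefficients sum to at most
$n^{o(1)}$. Take the real part of $v^*$, replace $G_n$ by $G$, and use
\eqref{eq:two}. The result $f^*$ has the stated size, and it is within $1/n$ of
$\Re v^*$ on $\Omega$.

It remains to pass to the empirical norm. A trigonometric polynomial $P$ of
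degree at most $Cm$ satisfies $P=\varphi_t*P$ with $t=c/m$. Hence
$|P(x)|^2\le C\int|P(y)|^2|\varphi_t(x-y)|\,dy$. Because the covariates are evenly
spread, $n^{-1}\sum_i|\varphi_t(x_i-y)|\le C(1+|y|)^{-d-1}$. It follows that
$\|P\|_n\le C\|P\|_2$, and we apply this to $P=v-\Re v^*$.
\end{proof}

\subsection{Kullback--Leibler condition}
Let $\epsilon_n=m^{-\beta}\le\omega_nn^{-\beta/(2\beta+d)}$. By
Proposition~\ref{pro:window}, Lemma~\ref{lem:mass} and \eqref{eq:F},
\[
\Pi(\|f-f_0\|_n\le C\epsilon_n)\ge\exp(-Cw^3m^d)\ge e^{-Cn\epsilon_n^2}.
\]
Theorem~\ref{thm:general} completes the proof.\qed

\section{Proof of Theorem~\ref{thm:lower}}

We view functions on the grid \eqref{eq:grid} as functions of $t\in[0,1]^D$.
Conversely, a function of $t$ defines a function on $\Omega$ that depends only on
the first $D$ coordinates.

Multiply $g$ by a cutoff so that, on $[-3S,3S]^d$, it agrees with a smooth
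periodic function $\sum_{l\in\Z^d}\gamma_le^{\ii\pi l\cdot y/(4S)}$. Let $W$ be
the smallest integer at least $(\log n)^3$ such that
$\sum_{|l|_\infty>W}|\gamma_l|\le n^{-4}$. Then $\log W=o(\log n)$. If $g$ is in a
Gevrey class, a Gevrey cutoff gives $\log W\le C\log\log n$. We set $\ell_n=1$
for the Gaussian $g$ and $\ell_n=\log W$ otherwise, and
\[
m=\big\lceil(n\ell_n/\log n)^{1/(2\beta+D)}\big\rceil.
\]
Note that $W=o(m)$ and $m=o(q)$.

\begin{proposition}\label{pro:hard}
For large $n$ there is a function $u$, with $\|u\|_\infty\le C$ and
$\|u\|_{\mathcal C^\beta}\le Cm^\beta$, such that $\|f-u\|_n\ge c$ for every
finite mixture $f$ with at most $cm^D/\ell_n$ components and weight at most
$n^2$.
\end{proposition}

\subsection{The Gaussian mother function}
We use the classical fact that a sum of few exponentials has a Hankel matrix of
low rank. See \citet{CC} for another recent use of it in lower bounds. Let
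$q'=\lfloor q/2\rfloor$. For a function $v$, let $H[v]$ be the matrix with
entries $q'^{-D}v(s+t)$, where $s,t\in\{0,1/q,\dots,(q'-1)/q\}^D$. Its Frobenius
norm satisfies $\|H[v]\|_F\le C\|v\|_n$. If $f$ is a mixture with $k$ components,
then $f/g$ is a sum of $2k$ complex exponentials, and so $H[f/g]$ has rank at
most $2k$.

\begin{lemma}\label{lem:chirp}
Let $\Gamma_m(t)=\cos(\pi m|t|^2)$, with $144\le m\le q/2$. The Frobenius
distance from $H[\Gamma_m]$ to the matrices of rank at most $(m/18)^D/8$ is at
least $1/2$.
\end{lemma}

\begin{proof}
Let $m\le q$. Up to unitary diagonal factors, $H[e^{\ii\pi m|t|^2}]$ is the $D$th
tensor power of the matrix $q'^{-1}(e^{2\pi\ii mjk/q^2})_{0\le j,k<q'}$. The large
sieve inequality \citep{Montgomery} states that
\[
\sum_k\Big|\sum_{j=0}^{q'-1}a_je^{2\pi\ii j\theta_k}\Big|^2\le(q'+\delta^{-1})\sum_j|a_j|^2
\]
when the $\theta_k$ are $\delta$-separated modulo $1$. With $\delta=m/q^2$, it
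gives $\|H[\Gamma_m]\|_{\mathrm{op}}^2\le(18/m)^D$. For $144\le m\le q/2$, the
identity $2\Gamma_m^2=1+\Gamma_{2m}$ then yields
$\|H[\Gamma_m]\|_F^2\ge\frac12-\frac12\|H[\Gamma_{2m}]\|_{\mathrm{op}}\ge\frac38$.
Finally, the squared distance from a matrix $H$ to the matrices of rank $r$ is at
least $\|H\|_F^2-r\|H\|_{\mathrm{op}}^2$.
\end{proof}

Since $g\le1$, Proposition~\ref{pro:hard} follows in the Gaussian case, with
$u=g\Gamma_m$.

\subsection{General mother functions}
Here we count sign patterns, as \citet{Maiorov} does for ridge functions. We use
the following theorem \citep{Warren,PR}: $s$ real polynomials of degree at most
$\Delta$ in $r\ge1$ variables take at most $(C\Delta s)^r$ patterns of signs in
$\{-1,0,1\}^s$.

Let $\mathcal K=\{1,\dots,m\}^D$, $M=m^D$ and
$e_k(t)=\sqrt2\cos(2\pi k\cdot t)$. Since $q>8m$, grid averages and integrals
agree on trigonometric polynomials of degree at most $8m$. In particular the
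$e_k$ are orthonormal on the grid.

For $s\in\{-1,1\}^{\mathcal K}$, put $P_s=M^{-1/2}\sum_ks_ke_k$. The average of
$\int P_s^4$ over $s$ is at most $12$. So at least $2^{M-1}$ vectors $s$ satisfy
$\int P_s^4\le24$, and we call them good. For good $s$, truncate $P_s$ at
$\pm100$, and let $u_s$ be the de la Vall\'ee Poussin mean of the result, which
reproduces degree $m$ and has degree at most $2m$. Then $\|u_s\|_\infty\le C$ and
$\|u_s-P_s\|_n\le1/20$. By Bernstein's inequality,
$\|u_s\|_{\mathcal C^\beta}\le Cm^\beta$.

Fix a Gevrey function $0\le\chi\le1$, supported in $(0,1)^D$, with
$|\widehat\chi(\nu)|\le Ce^{-c\sqrt{|\nu|}}$. Choose it equal to $1$ on so large
a set that $\|(1-\chi)P_s\|_n\le1/20$ for all good $s$ and large $q$. Write
$y_k(f)=\langle\chi f,e_k\rangle_n$. If $\|f-u_s\|_n\le1/20$, then
$\|\chi f-P_s\|_n\le3/20$. By Bessel's inequality,
\begin{equation}\label{eq:signs}
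s_ky_k(f)\ge\tfrac12M^{-1/2}\quad\text{for all but at most $M/10$ indices $k$.}
\end{equation}

\begin{lemma}\label{lem:signs}
For every $N$ there is a set $\Sigma\subset\{-1,0,1\}^{\mathcal K}$ with
$\log|\Sigma|\le CN\log W+o(M)$ and the following property. For each mixture $f$
with at most $N$ components and weight at most $n^2$, some element of $\Sigma$
agrees with the sign of $y_k(f)$ whenever $|y_k(f)|\ge\frac12M^{-1/2}$.
\end{lemma}

\begin{proof}
On the grid, a component with coefficient $a_0$ has the form
\[
g(x(t)-\mu)\big(a\cos(2\pi\omega\cdot t)+a'\sin(2\pi\omega\cdot t)\big),\qquad
|a|,|a'|\le|a_0|.
\]
Here $\omega\in\R^D$ may be replaced by any element of $\pm\omega+q\Z^D$, after
changing the sign of $a'$ if needed. Truncating the series of $g$ to
$|l|_\infty\le W$ costs at most $C|a_0|n^{-4}$. The truncated series shifts the
frequency $\omega$ by at most $W/4$ in each coordinate.

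Partition $\mathcal K$ into $o(M)$ boxes of side at most $W$. Say that a
component \emph{meets} a box if $\pm\omega+q\Z^D$ has an element within sup-norm
distance $W$ of the box. Each component meets at most $C$ boxes. Let $k$ belong
to a given box.

If a component does not meet the box, it contributes at most $C|a_0|n^{-4}$ to
$y_k$. This follows from the Poisson summation formula, the decay of
$\widehat\chi$, and $W\ge(\log n)^3$.

If it meets the box, we may write $\omega=k_0+\omega'$, with $k_0$ a fixed corner
of the box and $|\omega'|_\infty\le2W$. The exponents of
$e^{-\ii\pi l\cdot\mu/(4S)}$ and $e^{\pm2\pi\ii\omega'\cdot t}$ are $O(W)$. So
their Taylor polynomials of degree $CW$ are accurate to $e^{-W}$. Up to
$C|a_0|n^{-4}$, the contribution to $y_k$ is thus a fixed real polynomial of
degree at most $CW$ in $(a,a',\mu,\omega')$.

Suppose that $N_b$ components meet the box $b$. The at most $W^D$ numbers
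$y_k(f)$, $k\in b$, are then within $Cn^{-2}=o(M^{-1/2})$ of fixed polynomials of
degree at most $CW$ in at most $(2d+2)N_b$ variables. These take at most
$W^{CN_b}$ sign patterns. Since $\sum_bN_b\le CN$, there are at most
$2^{CN+o(M)}$ vectors $(N_b)$. Multiplying these bounds proves the lemma.
\end{proof}

Take $N=\lfloor cM/\log W\rfloor$, with $c$ so small that $|\Sigma|<2^{M/2-1}$.
An element of $\Sigma$ is within Hamming distance $M/10$ of at most $2^{M/2}$
vectors $s$. So some good $s$ is farther than $M/10$ from all of $\Sigma$. For
this $s$, \eqref{eq:signs} fails for every admissible $f$. This proves
Proposition~\ref{pro:hard}, with $u=u_s$.

\subsection{Lower bound for the posterior}
As in \citet{Castillo}, we compare the prior masses of two balls. Let $u$ be
given by Proposition~\ref{pro:hard}. Put $\epsilon_n=\delta m^{-\beta}$ and
$f_{0,n}=\epsilon_nu$, which belongs to $\HH$ for small $\delta>0$. The
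probability that $T\le\epsilon_n$ is at least $c\epsilon_n^{2\alpha}$. Hence
\eqref{eq:mass} holds for large $n$ with a constant $B$ independent of $\delta$.

Let $\mathcal A=\{\|f-f_{0,n}\|_n\le c\epsilon_n/2\}$, with $c$ as in
Proposition~\ref{pro:hard}. On $\mathcal A\cap\{T_0\le1/n,\ T\le n\}$, the large
jumps divided by $\epsilon_n$ form a mixture of weight at most $n^2$ at distance
less than $c$ from $u$. So there are more than $cm^D/\ell_n$ large jumps. By
\eqref{eq:jumps},
\[
\Pi(\mathcal A)\le C\exp(-c'm^D\log n/\ell_n)\le C\exp(-c'\delta^{-2}n\epsilon_n^2),
\]
with $c'$ independent of $\delta$. For small $\delta$,
Lemma~\ref{lem:evidence} gives $\E\,\Pi(\mathcal A\mid Y)\to0$.

It remains to find a single function when $g$ is Gaussian and $\beta$ is not an
integer. For a large integer $A$, let
$v=\sum_{l\ge1}A^{-l\beta}\Gamma_{A^l}$. Since
$\|\partial^\nu\Gamma_m\|_\infty\le C_\nu m^{|\nu|}$, the usual argument for
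Weierstrass series shows that $v\in\mathcal C^\beta$. Take $f_0=\delta gv\in\HH$.

Now let $m=A^l\le q/2$ be large, and write $v=v_-+m^{-\beta}\Gamma_m+v_+$, where
$v_-$ and $v_+$ collect the earlier and the later terms. Then
$\|v_+\|_\infty\le m^{-\beta}/(A^\beta-1)$. With $r=\lceil\beta\rceil$, the
derivatives of order $r$ of $v_-$ are bounded by
$Cm^{r-\beta}/(A^{r-\beta}-1)$. Expand $s\mapsto v_-(s+t)$ to order $r-1$ on
cubes of side $\Lambda/m$. This shows that $H[v_-]$ is within Frobenius distance
$C\Lambda^rm^{-\beta}/(A^{r-\beta}-1)$ of a matrix of rank at most
$C(m/\Lambda)^D$. Choose first $\Lambda$ and then $A$ large. By
Lemma~\ref{lem:chirp}, $H[v]$ is at distance at least $m^{-\beta}/4$ from the
matrices of rank at most $cm^D$. Hence every mixture with at most $cm^D/2$
components is at distance at least $c'm^{-\beta}$ from $f_0$.

Let $\epsilon_n=(\log n/n)^{\beta/(2\beta+D)}$. Condition \eqref{eq:mass} holds by
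\eqref{eq:lmmass}, whose proof does not use \eqref{eq:moment}. Let $m$ be the
smallest power of $A$ exceeding $K\epsilon_n^{-1/\beta}$. By \eqref{eq:jumps}, the
ball of radius $c'm^{-\beta}/2\asymp\epsilon_n$ around $f_0$ has prior mass at
most $C\exp(-cK^Dn\epsilon_n^2)$. For a large constant $K$,
Lemma~\ref{lem:evidence} completes the proof.\qed

\appendix
\section{Auxiliary results}

The first result combines Carath\'eodory's theorem with Maurey's approximation
bound \citep{Pisier}. Refinements of this kind appear in \citet{Makovoz} and
\citet{SX}, and the proof is in the spirit of the iterated rounding of
\citet{Bansal}.

\begin{proposition}\label{pro:prune}
Let $z\mapsto\phi_z$ be a bounded measurable map into a Euclidean space, $E$ a
subspace of dimension at most $k$ with $k\ge1$, and $\nu$ a finite signed
measure. Put $U=\int\dist(\phi_z,E)\,|\nu|(dz)$. There are at most $4k+11$ points
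$z_l$, and real numbers $a_l$ with $\sum_l|a_l|$ at most the total variation of
$\nu$, such that
\[
\Big\|\int\phi_z\,\nu(dz)-\sum_la_l\phi_{z_l}\Big\|\le2U/\sqrt k.
\]
\end{proposition}

\begin{proof}
Absorbing signs into $\phi_z$, we may assume that $\nu\ge0$. The mean of a
bounded random vector lies in the convex hull of its range. Applying this to
$(\phi_z,\dist(\phi_z,E))$, we may assume that $\nu$ has finitely many atoms, with
masses $b_l$. Let $\phi_l^\perp$ be the component of $\phi_l$ orthogonal to $E$.
We remove atoms successively, preserving $\sum_lb_l$, the sum
$\sum_lb_l\|\phi_l^\perp\|=U$, and the projection of $\sum_lb_l\phi_l$ on $E$.

Suppose that $r\ge4k+12$ atoms remain, and let $e$ be the error accumulated so
far. The set $I$ of remaining indices with $b_l\|\phi_l^\perp\|\le2U/r$ has at
least $r/2$ elements. For $y\in\R^I$, put $Vy=\sum_ly_lb_l\phi_l^\perp$. Consider
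the $y$ for which the change $b_l\mapsto b_l(1-y_l)$ preserves the three
quantities above and $Vy\perp e$. They form a subspace of codimension at most
$k+3\le|I|/2$. Let $y^{(l)}$, $l\in I$, be the columns of the orthogonal
projection on this subspace. Its trace is at least $|I|/2$, so
\[
\sum_l|y^{(l)}|_\infty^2\ge\sum_l\big(y^{(l)}_l\big)^2\ge\frac{|I|}4,\qquad
\sum_l\|Vy^{(l)}\|^2\le\|V\|_F^2\le\frac{4U^2|I|}{r^2}.
\]
Hence a multiple $y$ of some column satisfies $\max_ly_l=|y|_\infty=1$ and
$\|Vy\|\le4U/r$. The new masses $b_l(1-y_l)$ are nonnegative and at least one of
them vanishes. The squared error increases by at most $16U^2/r^2$. When the
process stops, it is at most $16U^2\sum_{r\ge4k+12}r^{-2}\le4U^2/k$.
\end{proof}

\begin{proposition}\label{pro:alltop}
Let $p>3$ be prime. Put $r_t=\sqrt{2/p}\,\sin(\pi t/p)e^{2\pi\ii t^3/p}$ for
$0\le t<p$, and $r_t=0$ otherwise. Let $(u_k)$ be a finitely supported sequence
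such that $|u_k|^2$ has mean at most $q$ over every $p$ consecutive integers.
Then, with an absolute constant $C$,
\[
\sum_k\frac1{2\pi}\int_0^{2\pi}\Big|\sum_tu_{k+t}\bar r_te^{\ii t\theta}\Big|^4d\theta
\le Cq\sum_k|u_k|^2.
\]
\end{proposition}

\begin{proof}
Put $\rho_h(t)=\bar r_{t+h}r_t$. By Parseval's identity, the left side equals
\[
\sum_{|h|<p}\sum_k\Big|\sum_tu_{k+t+h}\bar u_{k+t}\,\rho_h(t)\Big|^2.
\]
The term $h=0$ is at most $2q\sum_k|u_k|^2$, because $|r_t|^2\le2/p$ and
$\sum_t|r_t|^2=1$.

For $0<|h|<p$, write $\rho_h=(2/p)\,b\,\chi$. Here $b$ is the product of the two
sine factors, extended by zero, and $\chi$ is a quadratic phase modulo $p$ with
nonzero leading coefficient. By the formula for Gauss sums, $\chi$ is a
combination of the $p$ characters $e^{2\pi\ii lt/p}$ with coefficients of modulus
$p^{-1/2}$. The sequence $b$ has $\ell^1$ norm at most $p$, and its second
differences have $\ell^1$ norm at most $C/p$. Hence
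$|\widehat b(\theta)|\le Cp\,(1+p\dist(\theta,2\pi\Z))^{-2}$, and summing over the
characters gives $\|\widehat\rho_h\|_\infty\le Cp^{-1/2}$. By Plancherel's
theorem, the terms $h\ne0$ total at most
\[
\frac Cp\sum_k|u_k|^2\sum_{|h|<p}|u_{k+h}|^2\le Cq\sum_k|u_k|^2.\qedhere
\]
\end{proof}

\end{document}
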